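# Stability without shellability: local criteria for higher limits over arbitrary posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrión Santiago and Díaz Ramos proved that the $i$-th higher limit of a functor on a countable dual CL-shellable poset vanishes if one restriction map is onto for each saturated chain of length $i$ descending from the top. We prove a criterion of this kind for every poset, with no shellability, countability or chain condition, and strengthen it to two-sided bounds. For shellable posets only the falling chains have to be tested, and for finite ones the resulting upper bound is optimal. The method also gives a sharp vanishing range for polynomial functors on subspace arrangements, and a complex of cross-effects that computes the homology of any hyperplane arrangement with coefficients in any functor of vector spaces.

## 1. Introduction

Let $X$ be a poset and $R$ a ring. A *presheaf* is a functor $F\colon X^{\rm op}\to R\text{-Mod}$, and $H^n(X;F)$ is its $n$-th higher limit. A *copresheaf* is a functor $G\colon X\to R\text{-Mod}$, and $H_n(X;G)$ is its $n$-th higher colimit. We write $\langle S\rangle$ for the down-set generated by $S$, $\prec$ for the cover relation, and $\ell(M)\in\mathbb N\cup\{\infty\}$ for the length of a module $M$.

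### 1.1 Previous results

Let $P$ be a bounded poset of finite length. A *rooted chain* of length $i$ is a chain $c=(\hat1=x_0\succ x_1\succ\dots\succ x_i)$. Put $c^k=(x_0,\dots,x_k)$. Suppose that for each such $c$ the elements covered by $x_i$ carry a strict well-order $\sqsubset_c$. For $i\ge1$ define
$$C(c)=\{y\prec x_i : y<h\text{ for some }h\sqsubset_{c^{i-1}}x_i\}.$$
In [CD], which extends the finite case of Björner and Wachs [BW], $P$ is called *dual CL-shellable* if the orders can be chosen to satisfy the following axioms.

- **CL0.** Each $\sqsubset_c$ has order type at most $\omega$.
- **CL1.** $C(c)$ is an initial segment of $\sqsubset_c$.
- **CL2.** $\langle x_i\rangle\cap\langle h: h\sqsubset_{c^{i-1}}x_i\rangle=\langle C(c)\rangle$.

**Theorem** ([CD, Theorem A]). *Assume CL0–CL2 and let $1\le i<\operatorname{length}P$. If $F(x_i)\to\lim_{\langle C(c)\rangle}F$ is onto for every rooted chain $c$ of length $i$, then $H^i(P\setminus\{\hat1\};F)=0$.*

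Such an $F$ is called *stable at $i$*. To my knowledge this is the best existing local criterion for vanishing in a single degree.

Without shellability, Carrión Santiago [C] has a criterion for vanishing in all high degrees. If $X$ admits a strictly increasing map to $\mathbb N$, and $H^k(X_{<p};F)=0$ for all $p$ and all $k\ge n$, then $H^k(X;F)=0$ for all $k>n$. For finite posets and field coefficients, minimal resolutions and minimal cochain complexes are constructed in [BD, AGMS].

### 1.2 The main theorem

A *test* is a pair $t=(p,D)$, where $p\in X$ and $D\subseteq\langle p\rangle$ is a down-set. Its *defect* is
$$\operatorname{def}_tF=\operatorname{coker}\big(\rho_t\colon F(p)\to{\lim}_DF\big).$$

Consider a rooted tree, with the root at level $0$, in which the children of each node are well-ordered and each non-root node $c$ has a label $p_c\in X$. Put
$$D_{\rm root}=X,\qquad D_c=\langle p_c\rangle\cap\langle p_b: b\text{ an earlier sibling of }c\rangle .$$
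We call the tree a *recursive cover* of $X$ if, for every node $c$, the labels of the children of $c$ generate $D_c$. Let $\mathcal N_i$ be the set of nodes of level $i$. Each non-root node $c$ gives a test $(p_c,D_c)$.

**Every poset has recursive covers.** One chooses any well-ordered generating set of $X$, then of each resulting $D_c$, and so on.

**Theorem 1.** *Let $X$ be any poset with any recursive cover, let $F$ be a presheaf, and let $i\ge1$.*

*(a) If $\rho_c$ is onto for all $c\in\mathcal N_i$, then $H^i(X;F)=0$. More generally, suppose that only finitely many defects of level $i$ are nonzero. Then $H^i(X;F)$ has a finite filtration whose factors are subquotients of these defects, one for each.*

*(b) Put $\delta_i=\sum_{c\in\mathcal N_i}\ell(\operatorname{def}_cF)$ and $\kappa_i=\sum_{c\in\mathcal N_i}\ell(\ker\rho_c)$. Then*
$$\ell\big(H^i(X;F)\big)\ \le\ \delta_i\ \le\ \ell\big(H^i(X;F)\big)+\kappa_i+\delta_{i+1}.$$

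*(c) If $n\ge1$ and $H^n(D_c;F)=0$ for all $c\in\mathcal N_i$, then $H^{i+n}(X;F)=0$.*

*(d) $H^*(X;F)$ is the cohomology of a complex, natural in $F$, whose term in degree $n$ is $\prod_{c\in\mathcal N_{n+1}}F(p_c)$.*

*The dual statements hold for copresheaves $G$. They use the maps $\operatorname{colim}_{D_c}G\to G(p_c)$, with kernels and cokernels interchanged and with direct sums in (d).*

If $X$ is well-founded, level $1$ can be taken to be all of $X$, in a well-order extending $\le$. Then $D_p=X_{<p}$, so (a) and (c) contain the result of [C] quoted above, one degree at a time.

In the shellable setting, call $x_k$, for $1\le k<i$, a *descent* of the rooted chain $c$ if $x_{k+1}\in C(c^k)$. Call $c$ *falling* if $x_1,\dots,x_{i-1}$ are all descents.

**Theorem 2.** *Assume CL1 and CL2, but not necessarily CL0. The falling chains form a recursive cover of $X=P\setminus\{\hat1\}$, with tests $(x_i,\langle C(c)\rangle)$. Hence, for $i\geq1$,*
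$$\ell\big(H^i(X;F)\big)\le\sum_{c\text{ falling of length }i}\ell\Big(\operatorname{coker}\big(F(x_i)\to{\lim}_{\langle C(c)\rangle}F\big)\Big).$$

This implies [CD, Theorem A]. As a vanishing criterion it is strictly stronger, already for finite posets.

**Example.** Let $P$ be the lattice of subsets of $\{1,\dots,n\}$, with $n\ge3$. Order the sets covered by a given set according to the deleted element. The chain that deletes $a_1,\dots,a_i$ has $C(c)=\{x_i\setminus\{b\}: b\in x_i,\ b<a_i\}$. It is falling exactly when $a_1>\dots>a_i$. So we test $\binom ni$ chains instead of $i!\binom ni$.

For $i=n-1$, the only nontrivial condition is that $F(\{1\})\to F(\emptyset)$ be onto. Stability in the sense of [CD], for any choice of orders, requires $F(\{a\})\to F(\emptyset)$ to be onto for some $a$ in every two-element set. Thus the presheaf that is constant and nonzero on $\{\emptyset,\{1\}\}$, and zero elsewhere, passes our criterion but is not stable at $n-1$ for any choice of orders.

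### 1.3 Optimality

**Theorem 3.** *Let $i\ge1$ and let $\Bbbk$ be a field.*

*(a) Let $Y$ be any poset with maximum $p$, let $\emptyset\ne D\subsetneq Y$ be a down-set, and let $F_0$ be a presheaf on $Y$. There are a poset $X$ containing $Y$ as a down-set, an extension $F$ of $F_0$, and a recursive cover of $X$ with the following properties. The only test of level $i$ with nonempty down-set is $(p,D)$, and $H^i(X;F)\cong\operatorname{def}_{(p,D)}F_0$.*

*(b) If $P$ is finite, equality holds in Theorem 2 for every simple presheaf of $\Bbbk$-vector spaces. Moreover, suppose that tests $t_s=(p_s,D_s)$ satisfy $\dim H^i(X;F)\le\sum_s\dim\operatorname{def}_{t_s}F$ for all presheaves of $\Bbbk$-vector spaces. Then*
$$\sum_s|\max D_s|\ \ge\sum_{c\text{ falling of length }i}|C(c)| .$$

*(c) Suppose that $X$ has no infinite ascending chain. There is a family of tests, with exactly $\dim\widetilde H_{i-2}(X_{>p};\Bbbk)$ members based at each $p$, for which Theorem 1(a) and the first inequality of Theorem 1(b) hold for all presheaves of $\Bbbk$-vector spaces. No recursive cover has fewer nodes of level $i$ labelled $p$.*

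By (a), surjectivity cannot be replaced in Theorem 1 by any weaker local condition. By (b), no term with $C(c)\neq\emptyset$ can be dropped from Theorem 2 when $P$ is finite. Part (c) gives a stability theorem for every finite bounded poset that is Cohen–Macaulay over $\Bbbk$, shellable or not. There it has $|\mu(p,\hat1)|$ tests at each $p$ of corank $i$, and no others.

No local criterion can be both necessary and sufficient. On the poset of vertices and edges of a polygon, all rank-one local systems over $\Bbbk$ are isomorphic on each $\langle p\rangle$, but only the trivial one has $H^1\ne0$.

Applications to arrangements are stated and proved in Section 5.

**Sources of the method.** Recursive covers are modelled on iterated mapping cones [HT] and Mayer–Vietoris trees [S] for monomial ideals. Falling chains come from [BW]. The transfinite step is Eklof's lemma [E]. The key step is Lemma 2, which shows that a recursive cover filters the syzygies of the constant functor.

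## 2. Proof of Theorem 1

We compute $\operatorname{Ext}$ and $\operatorname{Tor}$ in the category of presheaves of $\Bbbk$-modules. Here $\Bbbk=\mathbb Z$, or $\Bbbk$ is a field and $R=\Bbbk$. The resulting groups are $R$-modules by functoriality.

For a down-set $D$, let $\Bbbk_D$ be the subpresheaf of the constant presheaf that is $\Bbbk$ on $D$ and $0$ elsewhere. The presheaf $\Bbbk_{\langle p\rangle}$ is projective, with
$$\operatorname{Hom}(\Bbbk_{\langle p\rangle},F)=F(p),\qquad \Bbbk_{\langle p\rangle}\otimes_XG=G(p).$$
The bar complex of $D$ has terms $\bigoplus\Bbbk_{\langle y_0\rangle}$, summed over the chains $y_0<\dots<y_n$ in $D$. Its value at $q$ is the simplicial chain complex of $D_{\ge q}$, which is a cone if $q\in D$ and is empty otherwise. So it is a projective resolution of $\Bbbk_D$. It yields the standard complexes for higher limits and colimits [GZ, Appendix II]. Hence
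$$\operatorname{Ext}^n(\Bbbk_D,F)=H^n(D;F),\qquad\operatorname{Tor}_n(\Bbbk_D,G)=H_n(D;G).$$

For a test $t=(p,D)$ put $E_t=\Bbbk_{\langle p\rangle}/\Bbbk_D$. The long exact sequence gives
$$\operatorname{Ext}^0(E_t,F)=\ker\rho_t,\quad \operatorname{Ext}^1(E_t,F)=\operatorname{def}_tF,\quad \operatorname{Ext}^{n+1}(E_t,F)=H^n(D;F)\quad(n\ge1).\tag{1}$$
Likewise, $\operatorname{Tor}_0(E_t,G)$ and $\operatorname{Tor}_1(E_t,G)$ are the cokernel and the kernel of $\operatorname{colim}_DG\to G(p)$, and $\operatorname{Tor}_{n+1}(E_t,G)=H_n(D;G)$ for $n\geq 1$.

A *filtration* of $M$ is an increasing chain of subobjects $(M_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, with $M_0=0$, $M_\lambda=M$, and $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ at limit ordinals. Its *factors* are the quotients $M_{\alpha+1}/M_\alpha$.

**Lemma 1** (after Eklof). *Let $M$ have a filtration with factors $E_\alpha$, and let $n\ge0$. If all $\operatorname{Ext}^n(E_\alpha,F)$ vanish, then so does $\operatorname{Ext}^n(M,F)$. If only finitely many are nonzero, then $\operatorname{Ext}^n(M,F)$ has a finite filtration whose factors are subquotients of them, one for each. In all cases*
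$$\ell\operatorname{Ext}^n(M,F)\le\sum_\alpha\ell\operatorname{Ext}^n(E_\alpha,F).$$
*The same holds for $\operatorname{Tor}_n(-,G)$.*

*Proof.* Suppose that all the groups vanish. Take an injective resolution $I^\bullet$ of $F$, put $I^{-1}=0$, and let $z\colon M\to I^n$ be a cocycle. We construct compatible maps $y_\alpha\colon M_\alpha\to I^{n-1}$ with $dy_\alpha=z|_{M_\alpha}$.

At limit ordinals take the union. Given $y_\alpha$, extend it by injectivity to a map $y'$ on $M_{\alpha+1}$. Then $z-dy'$ is a cocycle that factors through $E_\alpha$. So it equals $dw$ for some $w\colon E_\alpha\to I^{n-1}$, and we set $y_{\alpha+1}=y'+w$. In the end $z=dy_\lambda$.

For $\operatorname{Tor}$, vanishing follows by transfinite induction, since $\operatorname{Tor}$ commutes with direct limits.

If finitely many $\alpha$ are exceptional, keep only $0$, $M$, and the terms $M_\alpha$ and $M_{\alpha+1}$ for exceptional $\alpha$. Each factor of this finite filtration is an exceptional $E_\alpha$ or is covered by the first case. The long exact sequences now give the second assertion. The inequality follows, since it is trivial when infinitely many terms are nonzero. ∎

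**Lemma 2.** *Given a recursive cover, there are exact sequences*
$$0\to\Omega_{i+1}\to\bigoplus_{c\in\mathcal N_i}\Bbbk_{\langle p_c\rangle}\to\Omega_i\to0\qquad(i\ge1),$$
*with $\Omega_1=\Bbbk_X$, such that $\Omega_i$ has a filtration whose factors are the $E_c$, $c\in\mathcal N_i$.*

*Proof.* For down-sets $A$ and $B$ we have $\Bbbk_{A\cup B}/\Bbbk_A\cong\Bbbk_B/\Bbbk_{A\cap B}$. Adding the children of a node $c$ one at a time therefore shows:
$$\Bbbk_{D_c}\text{ has a filtration with factors }E_{c'},\text{ where }c'\text{ runs over the children of }c.\tag{2}$$
For the root, this is the required filtration of $\Omega_1$.

Suppose that $(M_\alpha)$ is a filtration of $\Omega_i$ with factors $E_{c_\alpha}$, where the $c_\alpha$ enumerate $\mathcal N_i$. By projectivity, lift each quotient map $\Bbbk_{\langle p_{c_\alpha}\rangle}\to E_{c_\alpha}$ to $M_{\alpha+1}$. Put $\Pi_\alpha=\bigoplus_{\beta<\alpha}\Bbbk_{\langle p_{c_\beta}\rangle}$. We obtain commutative diagrams with exact rows:
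$$\begin{array}{ccccccccc}
0&\to&\Pi_\alpha&\to&\Pi_{\alpha+1}&\to&\Bbbk_{\langle p_{c_\alpha}\rangle}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&M_\alpha&\to&M_{\alpha+1}&\to&E_{c_\alpha}&\to&0.
\end{array}$$
By transfinite induction every map $\Pi_\alpha\to M_\alpha$ is onto. Let $\Omega_{i+1}$ be the kernel of $\Pi_\lambda\to\Omega_i$.

The kernels $K_\alpha=\Pi_\alpha\cap\Omega_{i+1}$ form a filtration of $\Omega_{i+1}$. The snake lemma gives $K_{\alpha+1}/K_\alpha\cong\Bbbk_{D_{c_\alpha}}$. Refining each step by (2) gives a filtration with factors $E_{c'}$, $c'\in\mathcal N_{i+1}$. ∎

*Proof of Theorem 1.* The sequences of Lemma 2 splice to a projective resolution of $\Bbbk_X$. This proves (d). Dimension shifting gives
$$H^{i+n-1}(X;F)\cong\operatorname{Ext}^n(\Omega_i,F)\qquad(n\ge1).$$
Lemma 1 and (1) now give (a), (c) and the first inequality in (b).

For the second inequality we may assume that its right side is finite. Write $e_n(M)=\ell\operatorname{Ext}^n(M,F)$. By (1), (2) and Lemma 1,
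$$\sum_{c\in\mathcal N_i}e_0(E_c)=\kappa_i,\qquad \sum_{c\in\mathcal N_i}e_2(E_c)=\sum_{c\in\mathcal N_i}e_1(\Bbbk_{D_c})\le\delta_{i+1}.$$
Let $S\subseteq\mathcal N_i$ be finite. Coarsen the filtration of $\Omega_i$ to a finite one whose factors $Q_1,\dots,Q_m$ include the $E_c$ for $c\in S$. Lemma 1 gives $\sum_a e_0(Q_a)\le\kappa_i$ and $\sum_a e_2(Q_a)\le\delta_{i+1}$.

The spectral sequence of this finite filtration starts with $\bigoplus_a\operatorname{Ext}^n(Q_a,F)$ in total degree $n$ and converges to $\operatorname{Ext}^n(\Omega_i,F)$. Any length lost in total degree $1$ is also lost in total degree $0$ or $2$. Hence
$$\sum_{c\in S}e_1(E_c)\le\sum_ae_1(Q_a)\le e_1(\Omega_i)+\kappa_i+\delta_{i+1}.$$
Taking the supremum over $S$ proves (b). For copresheaves, replace $\operatorname{Ext}^n(-,F)$ by $\operatorname{Tor}_n(-,G)$ throughout. ∎

## 3. Proof of Theorem 2

Take the chain $(\hat1)$ as the root. Its children are the coatoms, ordered by $\sqsubset_{(\hat1)}$, and they generate $X$. Label a falling chain by its last element. The children of a falling chain $c$ of positive length are its extensions $c'=(c,y)$ with $y\in C(c)$, ordered by $\sqsubset_c$. Their labels generate $\langle C(c)\rangle$.

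It remains to check that $D_{c'}=\langle C(c')\rangle$ for each child $c'=(c,y)$. The labels of the earlier siblings of $c'$ are *all* the elements $h\sqsubset_cy$. This is clear if $c$ is the root, and otherwise it follows from CL1. So CL2 gives
$$D_{c'}=\langle y\rangle\cap\langle h:h\sqsubset_cy\rangle=\langle C(c')\rangle .$$
Now apply Theorem 1(b). ∎

## 4. Proof of Theorem 3

**(a)** Let $X_1$ be two copies of $Y$ glued along $D$, with maxima $p'$ and $p$. Let $F$ be $F_0$ on each copy. Start a recursive cover with $p'$ followed by $p$. Its tests of level $1$ are $(p',\emptyset)$ and $(p,D)$. Principal down-sets have no higher cohomology, so the Mayer–Vietoris sequence gives
$$H^1(X_1;F)=\operatorname{coker}\big(F_0(p)\oplus F_0(p)\to{\lim}_DF_0\big)=\operatorname{def}_{(p,D)}F_0 .$$

Obtain $X_{i+1}$ from $X_i$ by adding two incomparable elements $a,b$ above everything, with $F(a)=F(b)=0$. Take $a,b$ as level $1$. Then $D_a=\emptyset$ and $D_b=X_i$, so we can attach the previous tree at $b$. All cohomology of $\langle a\rangle$ and $\langle b\rangle$ vanishes. Mayer–Vietoris therefore gives $H^{i+1}(X_{i+1};F)\cong H^i(X_i;F)$.

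**(b)** The simple presheaves are the $S_q$, with value $\Bbbk$ at $q$ and $0$ elsewhere. The bar complex shows that
$$H^i(X;S_q)=\widetilde H^{i-1}(X_{>q};\Bbbk).$$
We compute this group by the lexicographic shelling argument of [BW]. Order the rooted chains ending in $q$ lexicographically, using the orders $\sqsubset$.

*Claim. A subset of such a chain $c$ lies in an earlier chain if and only if it omits a descent of $c$.*

If $x_k$ is a descent, there is $h\sqsubset_{c^{k-1}}x_k$ with $x_{k+1}<h$. Replace $x_k$ by $h$ and refine. This gives an earlier chain containing $c\setminus\{x_k\}$.

Conversely, let $c'$ be an earlier chain, first differing from $c$ at position $a$. Then $x_a\notin c'$. Let $b>a$ be least with $x_b\in c'$. By CL2, $x_b\in\langle C(c^a)\rangle$. Choose the largest $k$ with $a\le k<b$ and $x_b\in\langle C(c^k)\rangle$, say $x_b\le y\in C(c^k)$.

Suppose that $x_{k+1}\notin C(c^k)$. Then CL1 gives $y\sqsubset_{c^k}x_{k+1}$, and CL2 gives $x_b\in\langle C(c^{k+1})\rangle$. This forces $k+1<b$ and contradicts the choice of $k$. So $x_k$ is a descent, and it is missing from $c'$. The claim follows.

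By the claim, the lexicographic order is a shelling of the order complex of $X_{>q}$, and its restriction sets are the sets of descents. A finite shellable complex is homotopy equivalent to a wedge of spheres, with one $d$-sphere for each $d$-dimensional facet that equals its restriction set [BW, Theorems 3.4 and 4.1]. Hence $\dim H^i(X;S_q)$ counts the falling chains of length $i+1$ ending in $q$. Equivalently,
$$\dim H^i(X;S_q)=\#\{c\text{ falling of length }i: q\in C(c)\}.\tag{3}$$

Now $\lim_DS_q$ is $\Bbbk$ if $q\in\max D$, and is $0$ otherwise. So the defect of $S_q$ at a falling chain $c$ is $\Bbbk$ if $q\in C(c)$, and is $0$ otherwise. Together with (3), this gives equality in Theorem 2.

For a family $(t_s)$ as in the statement, the same computation shows that (3) is at most $\#\{s:q\in\max D_s\}$. Summing over $q$ finishes the proof.

**(c)** Let $S^q$ be the copresheaf with value $\Bbbk$ at $q$ and $0$ elsewhere. For a presheaf $M$,
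$$M\otimes_XS^q=M(q)\Big/\sum_{q'>q}\operatorname{im}\big(M(q')\to M(q)\big).$$
Choose elements $z_s\in M(p_s)$ that lift bases of all these quotients. They generate $M$: otherwise there would be a maximal $q$ at which they fail to generate, contradicting the choice made at $q$. The surjection $\bigoplus_s\Bbbk_{\langle p_s\rangle}\to M$ becomes an isomorphism after applying any $-\otimes_XS^q$.

Start with $\Omega_1=\Bbbk_X$, and let $\Omega_{i+1}$ be the kernel of this surjection for $M=\Omega_i$. We obtain a projective resolution whose differentials vanish after applying any $-\otimes_XS^q$. So the number of chosen generators of $\Omega_i$ at $q$ is
$$\dim H_{i-1}(X;S^q)=\dim\widetilde H_{i-2}(X_{>q};\Bbbk).$$

Well-order these generators and filter $\Omega_i$ by adding them one at a time. The factor contributed by $z_s$ is $E_{(p_s,D_s)}$, where
$$D_s=\big\{q\le p_s:\ z_s|_q\in\operatorname{span}\{z_{s'}|_q: s'<s,\ p_{s'}\ge q\}\big\}.$$
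Since $H^i(X;F)=\operatorname{Ext}^1(\Omega_i,F)$, Lemma 1 and (1) give the required statements for these tests.

Finally, for any recursive cover, the dual of Theorem 1(d) shows that $H_{i-1}(X;S^q)$ is a subquotient of $\bigoplus_{c\in\mathcal N_i,\ p_c=q}\Bbbk$. This proves the last assertion. ∎

## 5. Arrangements

Let $V$ be a finite-dimensional vector space over a field $\mathbb K$, and let $\mathcal A$ be any family of subspaces of $V$. Let $L^\circ$ be the poset of intersections of nonempty subfamilies, ordered by inclusion. Let $T$ be any functor, not necessarily additive, from finite-dimensional $\mathbb K$-vector spaces to $R$-modules.

For finite hyperplane arrangements, Everitt and Turner [ET] computed $H_*(L^\circ;\Lambda^j)$, extending work of Lusztig. For countable hyperplane arrangements, [CD, Theorem C] gives a band outside which the groups of positive degree vanish. We treat all functors and all cardinalities, and also subspace arrangements, whose intersection posets need not be shellable.

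### 5.1 Statements

Work in the poset of all subspaces of $V$, and put
$$E(V,\mathcal A)=\mathbb Z_{\langle V\rangle}/\mathbb Z_{\langle\mathcal A\rangle},\qquad H_i(V,\mathcal A;T)=\operatorname{Tor}_i(E(V,\mathcal A),T).$$
Every $W\in\langle\mathcal A\rangle$ has a least element of $L^\circ$ above it. So the bar complex on the chains of $L^\circ$ also resolves $\mathbb Z_{\langle\mathcal A\rangle}$. Therefore $H_0(V,\mathcal A;T)$ and $H_1(V,\mathcal A;T)$ are the cokernel and the kernel of $\operatorname{colim}_{L^\circ}T\to T(V)$, and
$$H_{i+1}(V,\mathcal A;T)=H_i(L^\circ;T)\qquad(i\ge1).$$

Call subspaces $W_1,\dots,W_n$ *independent* if the sum of their annihilators in $V^*$ is direct. Equivalently, there is a decomposition $V=V_0\oplus\dots\oplus V_n$ with $W_a=\bigoplus_{b\ne a}V_b$ for $1\le a\le n$.

The functor $T$ has *degree at most $j$* if $T(V)=\sum_a\operatorname{im}T(W_a)$ for every $V$ and every independent family of $j+1$ subspaces. This is the notion of Eilenberg and Mac Lane [EM]. Examples are the $j$-th tensor, symmetric and exterior powers.

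**Theorem 4.** *Suppose that the members of $\mathcal A$ have codimension at most $m$, that some $n$ of them are independent, and that $T$ has degree at most $j$. Then*
$$H_i(V,\mathcal A;T)=0\qquad\text{whenever } mi+j<n.$$
*For all $m,j\ge1$ and $i\ge0$, there is an example with $mi+j=n$ in which this group is nonzero.*

For a set $\mathcal A$ of hyperplanes, put $U=\bigcap\mathcal A$ and let $r=\dim V/U$ be the rank. Define the cross-effects
$$\Delta_sT=\operatorname{coker}\Big(\bigoplus_{a=1}^sT\big(U\oplus\{x\in\mathbb K^s:x_a=0\}\big)\to T(U\oplus\mathbb K^s)\Big).$$
Let $\gamma(\mathcal A)$ be the number of irreducible components of $\mathcal A$. This is the largest number of blocks in a partition of $\mathcal A$ for which the spans of the defining forms of the blocks have direct sum.

**Theorem 5.** *For every set $\mathcal A$ of hyperplanes there are cardinals $b_0=1,b_1,\dots,b_r$ with the following properties.*

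*(a) For every $T$, $H_*(V,\mathcal A;T)$ is the homology of a complex, natural in $T$, whose term in degree $i$ is $(\Delta_{r-i}T)^{\oplus b_i}$ for $0\le i\le r$, and is zero otherwise.*

*(b) $H_i(V,\mathcal A;\Lambda^j)\cong(\Lambda^{i+j-r}U)^{\oplus b_i}$ for $0\le i\le r$.*

*(c) If $\mathcal A$ is finite, let $\chi_{\mathcal A}$ be the characteristic polynomial of the induced arrangement in $V/U$. Then $\chi_{\mathcal A}(t)=\sum_i(-1)^ib_i(t-1)^{r-i}$.*

*(d) If $\mathcal A$ is infinite, then $b_i=|\mathcal A|$ for $1\le i\le r-\gamma(\mathcal A)$, and $b_i=0$ for larger $i$.*

For finite $\mathcal A$, parts (b) and (c) recover the computation of [ET]. For infinite $\mathcal A$ and $i\ge1$, parts (b) and (d) determine every group in the band of [CD]:
$$\dim H_i(L^\circ;\Lambda^j)=\begin{cases}|\mathcal A|&\text{if } i<r-\gamma(\mathcal A)\text{ and } r-1\le i+j\le\dim V-1,\\ 0&\text{otherwise.}\end{cases}$$

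### 5.2 Proof of Theorem 4

Families may have repeated members, and members equal to the whole space. Well-order $\mathcal A$, let $\mathcal B$ be an initial segment, and put $\mathcal A_W=(W'\cap W)_{W'\text{ before }W}$. As in (2), there is an exact sequence
$$0\to M\to E(V,\mathcal B)\to E(V,\mathcal A)\to0,\tag{4}$$
in which $M$ has a filtration with factors $E(W,\mathcal A_W)$, for $W\in\mathcal A\setminus\mathcal B$. When there is a single such $W$, this gives a deletion–restriction sequence, as in [ET].

**Lemma 3.** *If $\mathcal B=(W_1,\dots,W_n)$ is independent, then $H_i(V,\mathcal B;T)=0$ for $i>0$. Moreover, $H_0(V,\mathcal B;T)$ is a direct summand of $T(V)$, naturally in $T$.*

*Proof.* The case $n=0$ is clear. Put $\mathcal B'=(W_a)_{a<n}$ and $\mathcal B''=(W_a\cap W_n)_{a<n}$. These families are independent in $V$ and $W_n$ respectively. By induction and (4), $H_i(V,\mathcal B;T)=0$ for $i\ge2$, and there is an exact sequence
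$$0\to H_1(V,\mathcal B;T)\to H_0(W_n,\mathcal B'';T)\to H_0(V,\mathcal B';T)\to H_0(V,\mathcal B;T)\to0 .$$
The projection $V\to W_n$ along $V_n$ maps each $W_a$ into $W_a\cap W_n$. It therefore induces a left inverse of the middle map, natural in $T$. Both assertions follow. ∎

*Vanishing.* We use induction on $i$. Order $\mathcal A$ so that an independent family $\mathcal B=(W_1,\dots,W_n)$ comes first. Since $n>j$, Lemma 3 and the definition of degree give $H_*(V,\mathcal B;T)=0$. By (4), this settles $i=0$, and for $i\ge1$ it gives $H_i(V,\mathcal A;T)\cong\operatorname{Tor}_{i-1}(M,T)$.

Fix $W\in\mathcal A\setminus\mathcal B$. The space $W^\perp\cap\bigoplus_aW_a^\perp$ has dimension at most $m$. If it contains a nonzero vector, delete an index at which that vector has a nonzero component. This lowers the dimension of the intersection.

After at most $m$ deletions the intersection is zero, and the remaining subspaces $W_a\cap W$ are independent in $W$. So $\mathcal A_W$ has $n-m$ independent members, and all its members have codimension at most $m$ in $W$. Since $m(i-1)+j<n-m$, induction gives $H_{i-1}(W,\mathcal A_W;T)=0$. By Lemma 1, $\operatorname{Tor}_{i-1}(M,T)=0$.

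*Sharpness.* Take $T=\Lambda^j$. For $n\ge ms+j$, let $\mathcal A_{s,n}$ consist of the coordinate hyperplanes of $\mathbb K^n$ and the subspaces
$$Z_a=\{x: x_1=x_{(a-1)m+2}=\dots=x_{am+1}\},\qquad1\le a\le s,$$
each of codimension $m$. We claim that $H_*(\mathbb K^n,\mathcal A_{s,n};\Lambda^j)$ is zero if $n>ms+j$, and is $\mathbb K$, concentrated in degree $s$, if $n=ms+j$.

For $s=0$ this follows from Lemma 3 and the monomial basis of $\Lambda^j\mathbb K^n$. For $s\ge1$, the family $\mathcal A_{s-1,n}$ has zero homology by induction. Its restriction to $Z_s$ is, up to repetitions, a copy of $\mathcal A_{s-1,n-m}$. So (4) proves the claim. Taking $s=i$ and $n=mi+j$ gives the required example. ∎

### 5.3 Proof of Theorem 5

Let $\mathcal F$ be the category of contravariant functors from finite-dimensional $\mathbb K$-vector spaces to abelian groups. We need a transfinite form of the iterated mapping cone.

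**Lemma 4.** *Let $J$ be a chain complex in $\mathcal F$ with a filtration $(J_\alpha)$ by subcomplexes. Suppose that each factor $J_{\alpha+1}/J_\alpha$ receives a quasi-isomorphism from a nonnegatively graded complex of projectives $N^\alpha$. Then $J$ receives a quasi-isomorphism from a complex whose underlying graded object is $\bigoplus_\alpha N^\alpha$.*

*Proof.* We build compatible differentials on $N^{<\alpha}=\bigoplus_{\beta<\alpha}N^\beta$ and quasi-isomorphisms $f\colon N^{<\alpha}\to J_\alpha$. At limit ordinals take unions.

Given $f$ at stage $\alpha$, form the cone of $N^{<\alpha}\to J_{\alpha+1}$, with differential $(x,y)\mapsto(-dx,dy-fx)$. It maps onto $J_{\alpha+1}/J_\alpha$ with acyclic kernel. So the given map from $N^\alpha$ lifts to a chain map $(u,g)$ into the cone. This means that $ud=-du$ and $gd=dg-fu$.

Give $N^{<\alpha}\oplus N^\alpha$ the differential $(x,z)\mapsto(dx+uz,dz)$. Then $(x,z)\mapsto fx+gz$ is a chain map to $J_{\alpha+1}$. It is a quasi-isomorphism by the five lemma. ∎

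**(a)** Well-order $\mathcal A$ so that a set $\mathcal B$ of $r$ independent hyperplanes comes first. For $W\notin\mathcal B$, regard $\mathcal A_W$ as a set of hyperplanes of $W$. It has intersection $U$ and rank $r-1$. Define recursively
$$b_0(\mathcal A)=1,\qquad b_i(\mathcal A)=\sum_{W\in\mathcal A\setminus\mathcal B}b_{i-1}(\mathcal A_W).\tag{5}$$
Part (b) will show that these cardinals do not depend on the orders chosen.

Consider the universal coefficient functor $Y(W)=\mathbb Z[\operatorname{Hom}(-,W)]\in\mathcal F$. Each $Y(W)$ is projective, and the tensor product of functors satisfies $Y(W)\otimes T=T(W)$. By the naturality in Lemma 3, $\Delta_sY$ is projective. By right exactness, $\Delta_sY\otimes T=\Delta_sT$.

Let $K(V,\mathcal A)$ be the relative bar complex with coefficients in $Y$. Its term in degree $n$ is $\bigoplus Y(y_0)$, summed over the chains of subspaces $y_0<\dots<y_n$ with $y_n\notin\langle\mathcal A\rangle$. The complex $K(V,\mathcal A)\otimes T$ computes $H_*(V,\mathcal A;T)$. So it suffices to show that $K(V,\mathcal A)$ is homotopy equivalent to a complex with terms $(\Delta_{r-i}Y)^{\oplus b_i}$. We do this by induction on $r$.

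Let $J$ be the kernel of the surjection $K(V,\mathcal B)\to K(V,\mathcal A)$. It is zero if $r\le1$. Filter $J$ according to the first member $W$ of $\mathcal A$ that contains $y_n$. The factors are the complexes $K(W,\mathcal A_W)$ for $W\notin\mathcal B$. By induction, Lemma 4 and (5), there is a quasi-isomorphism $N\to J$ with
$$N_{i-1}=(\Delta_{r-i}Y)^{\oplus b_i}\qquad(1\le i\le r).$$
By Lemma 3, the map from $K(V,\mathcal B)$ to its zeroth homology $\Delta_rY$ is a quasi-isomorphism. We obtain quasi-isomorphisms
$$K(V,\mathcal A)\longleftarrow\operatorname{Cone}\big(N\to K(V,\mathcal B)\big)\longrightarrow\operatorname{Cone}(N\to\Delta_rY).$$
All three complexes are bounded below and consist of projectives, so these maps are homotopy equivalences. The last complex has the required terms.

**(b)** Suppose first that $U=0$. Then $\Delta_s\Lambda^a$ is $\mathbb K$ if $s=a$, and is $0$ otherwise. So the complex in (a) for $\Lambda^a$ is $\mathbb K^{\oplus b_{r-a}}$, concentrated in degree $r-a$.

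In general, choose a complement $V'$ of $U$ in $V$. For $W\in L^\circ\cup\{V\}$ we have
$$\Lambda^jW=\bigoplus_a\Lambda^{j-a}U\otimes\Lambda^a(W\cap V'),$$
compatibly with inclusions. The induced arrangement in $V'$ has the same recursion (5). The case $U=0$ therefore gives (b). In particular $b_i=\dim H_i(V,\mathcal A;\Lambda^{r-i})$, which is independent of all choices.

**(c)** Deletion–restriction for the characteristic polynomial [OT] gives
$$\chi_{\mathcal A}(t)=(t-1)^r-\sum_{W\notin\mathcal B}\chi_{\mathcal A_W}(t).$$
The formula follows from (5) by induction on $r$.

**(d)** We begin with three observations.

1. *For finite $\mathcal A$, $b_i\ne0$ if and only if $i\le r-\gamma(\mathcal A)$.* The polynomial $\chi_{\mathcal A}$ is the product of the characteristic polynomials of the irreducible components. Each of these has a simple zero at $t=1$, by Crapo's theorem that a connected loopless matroid has positive beta invariant [Cr]. By (c), the last nonzero $b_i$ thus has index $r-\gamma(\mathcal A)$. By (5) and induction, $b_i\ne0$ implies $b_{i-1}\ne0$ for $i\geq1$.

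2. *If $\mathcal A_0\subseteq\mathcal A$ has rank $r$, then $b_i(\mathcal A_0)\le b_i(\mathcal A)$ and $\gamma(\mathcal A_0)\ge\gamma(\mathcal A)$.* For the first inequality, put $\mathcal A_0$ first in the order and use (5). For the second, $\mathcal A_0$ must meet every component of $\mathcal A$.

3. *There is a finite $\mathcal A_0\subseteq\mathcal A$ of rank $r$ with $\gamma(\mathcal A_0)=\gamma(\mathcal A)$.* Expand all defining forms in the basis given by $\mathcal B$. Let $\mathcal A_0$ consist of $\mathcal B$ and one hyperplane for each support that occurs. In a partition of $\mathcal A_0$ whose spans have direct sum, each support lies in one block. So the partition extends to one of $\mathcal A$ with the same spans.

Now let $\mathcal A$ be infinite, put $\gamma=\gamma(\mathcal A)$, and take $\mathcal A_0$ as in observation 3. The group $H_i(V,\mathcal A;\Lambda^{r-i})$ is the direct limit of the corresponding groups for the finite subarrangements of rank $r$. By observations 1 and 2, $b_i=0$ for $i>r-\gamma$.

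For $W\notin\mathcal A_0$, let $\mathcal A_0^W$ be the restriction of $\mathcal A_0$ to $W$. We claim that $\gamma(\mathcal A_0^W)\le\gamma$ for all but finitely many $W$.

Suppose that $\gamma(\mathcal A_0^W)>\gamma$. Then $\mathcal A_0$ has a partition into more than $\gamma$ blocks whose spans have direct sum in $W^*=V^*/W^\perp$. The spans cannot have direct sum in $V^*$. So for some block $S$, the space
$$\operatorname{span}(S)\cap\operatorname{span}(\mathcal A_0\setminus S)$$
is nonzero and maps to zero in $V^*/W^\perp$. It therefore equals the line $W^\perp$. Since $\mathcal A_0$ has only finitely many subsets $S$, the claim follows.

Finally, put $\mathcal A_0$ first in the order, and let $1\le i\le r-\gamma$. For all but finitely many $W$, observations 1 and 2 give
$$b_{i-1}(\mathcal A_W)\ge b_{i-1}(\mathcal A_0^W)\ge1 .$$
By (5), $b_i\ge|\mathcal A|$. The reverse inequality follows from (5) by induction. ∎

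## References

[AGMS] A. Ayzenberg, T. Gebhart, G. Magai, G. Solomadin, *Sheaf theory: from deep geometry to deep learning*, arXiv:2502.15476.

[BD] A. Brown, O. Draganov, *Discrete microlocal Morse theory*, arXiv:2209.14993.

[BW] A. Björner, M. L. Wachs, *Shellable nonpure complexes and posets I*, Trans. Amer. Math. Soc. 348 (1996).

[C] G. Carrión Santiago, *A homotopical algebra approach to higher limits*, arXiv:2407.14205, 2026 version.

[CD] G. Carrión Santiago, A. Díaz Ramos, *Cohomology of non-finite CL-shellable posets*, arXiv:2509.17574.

[Cr] H. H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).

[E] P. C. Eklof, *Homological algebra and set theory*, Trans. Amer. Math. Soc. 227 (1977).

[EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954).

[ET] B. Everitt, P. Turner, *Sheaf homology of hyperplane arrangements, Boolean covers and exterior powers*, arXiv:1908.04500.

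[GZ] P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[HT] J. Herzog, Y. Takayama, *Resolutions by mapping cones*, Homology Homotopy Appl. 4 (2002).

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[S] E. Sáenz-de-Cabezón, *Multigraded Betti numbers without computing minimal free resolutions*, Appl. Algebra Engrg. Comm. Comput. 20 (2009).
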